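\documentclass[reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}

\title[Strong diamagnetism up to a universal factor]{Strong diamagnetism up to a universal factor in simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We study the Ginzburg--Landau functional and the magnetic Neumann Laplacian on a bounded, simply connected planar domain. We prove that their ground state energies cannot decrease when the applied field is multiplied by $K$ or more, where $K$ is a universal constant. There is no restriction on the strength of the field, on the Ginzburg--Landau parameter or on the shape of the domain. It follows that the upper and lower third critical fields always agree up to the factor $K$. The applied field may vary in space by a factor $2$, and in this generality $K=1$ is impossible: monotonicity fails in smooth star-shaped domains for fields arbitrarily close to a constant.
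\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $\Omega\subset\mathbb R^2$ is a bounded, simply connected domain with Lipschitz boundary. The applied magnetic field is $B\beta$, where $B>0$ and $\beta$ is a measurable function on $\mathbb R^2$ with
\[
1\le\beta\le2 .
\]
The case of main interest is $\beta\equiv1$. We write $p_{\A}=-i\nabla+\A$ and fix $\F\in W^{1,2}(\Omega;\mathbb R^2)$ with $\curl\F=\beta$. The lowest eigenvalue of the magnetic Neumann Laplacian is
\[
\lambda_1(B)=\inf\Big\{\int_\Omega|p_{B\F}\psi|^2\,dx\;:\;\psi\in W^{1,2}(\Omega),\ \|\psi\|_2=1\Big\}.
\]

For $\kappa>0$ and $\sigma\in(0,\infty]$ we also consider the Ginzburg--Landau functional
\begin{equation}\label{eq:GL}
\G_B[\psi,\A]=\int_\Omega\Big\{|p_{\A}\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}{2}|\psi|^4+\sigma|\curl\A-B\beta|^2\Big\}\,dx
\end{equation}
on $W^{1,2}(\Omega;\mathbb C)\times W^{1,2}(\Omega;\mathbb R^2)$, and its ground state energy $E(B)=\inf\G_B\le0$. The usual model is $\sigma=1$. For $\sigma=\infty$ the last term is understood as the constraint $\curl\A=B\beta$, and then
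\begin{equation}\label{eq:frozen}
E(B)<0\quad\Longleftrightarrow\quad\lambda_1(B)<\kappa^2 .
\end{equation}

Strong diamagnetism is the property that the ground state energy increases with $B$ (see \cite{Er,LoTh}). It can fail in the worst possible way if the domain has a hole. In the annulus $\{1<|x|<1+h\}$, with $\beta\equiv1$, the eigenvalue $\lambda_1(B)$ tends to $\dist(B/2,\mathbb Z)^2$ as $h\to0$. Thus a field can have a lower energy than one which is weaker by as large a factor as we please. This is the Little--Parks effect. Our main result is that nothing of this kind happens in a simply connected domain, either for the linear or for the nonlinear problem.

\begin{thm}\label{thm:main}
There is a universal constant $K>1$ with the following property. For all $\Omega$, $\beta$, $\kappa$, $\sigma$ as above, and all $b,B$ with $0<Kb\le B$,
\begin{equation}\label{eq:main}
E(b)\le E(B)\qquad\text{and}\qquad\lambda_1(b)\le\lambda_1(B).
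\end{equation}
More precisely, if $\psi\not\equiv0$ and $\G_B[\psi,\A]\le0$, then $E(b)<\G_B[\psi,\A]$.
\end{thm}

The factor cannot be removed from this statement, however close $\beta$ is to $1$.

\begin{thm}\label{thm:counter}
For every $\varepsilon>0$ there exist a smooth star-shaped domain $\Omega$, a smooth radial function $\beta$ with $1\le\beta\le1+\varepsilon$, and $0<B_1<B_2$, such that
\[
\lambda_1(B_1)>\lambda_1(B_2).
\]
\end{thm}

The closest earlier results concern $\beta\equiv1$. Fournais and Helffer \cite{FH2} proved for smooth $\Omega$ that $\lambda_1$ is increasing on some interval $[B_0(\Omega),\infty)$. Together with \cite{FH1}, this shows that the third critical fields coincide for $\kappa\ge\kappa_0(\Omega)$. These results say nothing below the thresholds, which depend on the domain. L\'ena and Sundqvist \cite{LeSu} recently proved that $\lambda_1$ is increasing on all of $(0,\infty)$ in the disc, and asked whether the same holds in every smooth simply connected domain. They also point out that, even in the disc, the global critical fields are identified with the spectral one only for large $\kappa$. We know of no earlier comparison of two non-zero fields which is valid for all field strengths, all $\kappa$ and all simply connected domains.

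In the negative direction, Erd\H os \cite{Er} showed that a pointwise increase of the field can lower the energy. Fournais and Persson Sundqvist \cite{FS} found positive radial fields $\beta$ in the disc for which $\lambda_1$ is not monotone, but their condition on $\beta$ excludes fields close to a constant. Kachmar and Sundqvist \cite{KaSu} obtained a counterexample with a Robin boundary condition.

We do not settle the question of \cite{LeSu}: whether one can take $K=1$ when $\beta$ is exactly constant remains open. Theorem~\ref{thm:main} gives a positive answer up to a factor, which we have not computed. Theorem~\ref{thm:counter} shows that the exact statement, if true, has no margin with respect to perturbations of the field.

The proof of Theorem~\ref{thm:main} has two steps. From a configuration in the field $B$ we first extract a positive function $\varphi$, such that the energy of the configuration exceeds the non-magnetic energy of $\varphi$ by at least a multiple of an explicit quantity $\N[\varphi]$. We then equip $\varphi$ with randomly placed vortices, a phase and an induced field. This gives a configuration in the field $b$ whose excess energy is a small multiple of $\N[\varphi]$. No loss is allowed in the non-magnetic energy, which may be much larger than $\N[\varphi]$. The difficulty is to choose the phase near a boundary about which nothing is known. This is done by duality, using a Hardy inequality with the weight $\varphi^{-2}$.

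Theorem~\ref{thm:counter} is proved in Section~\ref{s3}. In Section~\ref{s4} we apply both theorems to the third critical field.

\section{The analysis of the diamagnetism}\label{s2}

The letters $c$ and $C$ denote positive universal constants, which may change from line to line. Two small universal constants $\varepsilon_0,c_*\in(0,1)$ will be fixed in Lemmas~\ref{lem:hardy} and \ref{lem:local}. We write $D(x,t)$ for the open disc with centre $x$ and radius $t$, and put
\begin{equation}\label{eq:ell}
\ell^2=\frac1B\max\Big\{1,\;c_*\log\frac{\kappa^2}{B}\Big\},\qquad d(x)=\dist(x,\partial\Omega),\qquad s=\min(d,\ell).
\end{equation}
We call $\varphi\in W^{1,2}(\Omega)$ a \emph{profile} if
\[
0<\varphi\le1\qquad\text{and}\qquad|\Delta\varphi|\le\varepsilon_0\ell^{-2}\varphi\quad\text{in }\Omega .
\]
Harnack's inequality and the interior gradient estimate give, for a profile and $x\in\Omega$,
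\begin{equation}\label{eq:harnack}
c\,\varphi(x)\le\varphi\le C\varphi(x)\ \text{ on }D(x,s(x)/2),\qquad|\nabla\varphi(x)|\le C\,\frac{\varphi(x)}{s(x)},
\end{equation}
with constants independent of $\varepsilon_0$. Finally we set
\begin{gather*}
\M[\varphi]=\int_\Omega\Big\{|\nabla\varphi|^2-\kappa^2\varphi^2+\frac{\kappa^2}{2}\varphi^4\Big\}\,dx,\\
\omega=\min(s^2\varphi^2,\sigma),\qquad\N[\varphi]=B^2\int_\Omega\omega\,dx .
\end{gather*}

We start from Ancona's inequality \cite{An}: in every simply connected domain $\Omega\subsetneq\mathbb R^2$,
\begin{equation}\label{eq:ancona}
\int_\Omega|\nabla\tau|^2\,dx\ge\frac1{16}\int_\Omega\frac{\tau^2}{d^2}\,dx\qquad\text{for all }\tau\in C_0^\infty(\Omega).
\end{equation}
We need a weighted version of it. Notice that a profile need not be bounded below, or satisfy any Harnack inequality, up to the boundary.

\begin{lemma}[Weighted Hardy inequality]\label{lem:hardy}
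If $\varepsilon_0$ is small enough, then for every profile $\varphi$ and every real $T\in C_0^\infty(\Omega)$,
\begin{equation}\label{eq:hardy}
\int_{\{d\le2\ell\}}\frac{T^2}{\varphi^2d^2}\,dx\le C\int_\Omega\frac{|\nabla T|^2}{\varphi^2}\,dx .
\end{equation}
Consequently, if $g\in L^\infty(\Omega)$ vanishes on $\{d>2\ell\}$, there is a vector field $w$ such that
\begin{equation}\label{eq:div}
\Div w=g\ \text{ in }\mathcal D'(\Omega),\qquad\int_\Omega\varphi^2|w|^2\,dx\le C\int_\Omega\varphi^2d^2g^2\,dx .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $\ell=1$. Let $\phi>0$ satisfy $|\Delta\phi|\le\varepsilon_0\phi$, let $S$ be Lipschitz with compact support in $\Omega$, and put $\tau=S/\phi$. An integration by parts and \eqref{eq:ancona} give
\begin{equation}\label{eq:global}
\begin{split}
\int_\Omega\frac{|\nabla S|^2}{\phi^2}\,dx&=\int_\Omega\Big\{|\nabla\tau|^2+\Big(2|\nabla\log\phi|^2-\frac{\Delta\phi}{\phi}\Big)\tau^2\Big\}\,dx\\
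&\ge\int_\Omega\Big(\frac1{16d^2}-\varepsilon_0\Big)\frac{S^2}{\phi^2}\,dx .
\end{split}
\end{equation}
Take $\varepsilon_0\le1/288$, $\phi=\varphi$ and $S=T\min(1,(3-d)_+)$. We see that it suffices to bound $\int_{\{2\le d\le3\}}T^2\varphi^{-2}\,dx$ by the right side of \eqref{eq:hardy}. We shall find a universal $M$ such that, whenever $1\le d(x)\le4$,
\begin{equation}\label{eq:localhardy}
\int_D\frac{T^2}{\varphi^2}\,dy\le Ce,\qquad\text{where }D=D(x,\tfrac12),\quad e=\int_{\Omega\cap D(x,M)}\frac{|\nabla T|^2}{\varphi^2}\,dy .
\end{equation}
Integrating over $x$ then gives the required bound.

To prove \eqref{eq:localhardy}, multiply $\varphi$ by a constant so that $\varphi(x)=1$. Let $\overline T$ be the mean of $T$ over $D$. By \eqref{eq:harnack} and Poincar\'e's inequality, $\int_D|T-\overline T|^2\le Ce$. It remains to show that $\overline T^2\le Ce$, and by homogeneity we may assume that $\overline T=1$.

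Let $\xi$ be the logarithmic cutoff which equals $1$ on $D(x,1)$ and $0$ outside $D(x,M)$, so that $\int|\nabla\xi|^2=2\pi/\log M$. We apply \eqref{eq:global} with
\[
\phi=\varphi+1,\qquad S=\xi\min(|T|,1).
\]
Since $\phi\ge\max(\varphi,1)$ everywhere, while $\phi\le C$ and $d\le5$ on $D$, we obtain
\[
c\int_DS^2\,dy\le2e+\frac{4\pi}{\log M}+\pi\varepsilon_0M^2 .
\]
On $D$ we have $|S-1|\le|T-1|$, hence $\int_DS^2\ge\frac12|D|-Ce$. Choosing first $M$ large and then $\varepsilon_0$ small, we conclude that $e\ge c$. This proves \eqref{eq:hardy}.

By \eqref{eq:hardy}, the linear form $\nabla T\mapsto-\int gT$ is bounded in $L^2(\Omega,\varphi^{-2}dx)$, with norm at most $C\|\varphi\,d\,g\|_2$. The Riesz representation theorem gives \eqref{eq:div}.
\end{proof}

We turn to the lower bound. For weak fields we use the vortex ball construction of Jerrard and Sandier. The following statement is a special case of \cite[Theorem 4.1]{SaSe}, with $\alpha=1/2$ and $r=1/100$.

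\begin{prop}\label{prop:balls}
There are universal constants $\epsilon_1,C>0$ with the following property. Let $0<\epsilon<\epsilon_1$, and let $(u,\mathbf a)$ be smooth on the closed unit disc, with
\[
F:=\int_{D(0,1)}\Big\{|p_{\mathbf a}u|^2+|\curl\mathbf a|^2+\frac{(1-|u|^2)^2}{2\epsilon^2}\Big\}\,dx\le\epsilon^{-1/2}.
\]
Then there are finitely many disjoint closed discs, with total radius $1/100$, such that $|u|\ge1/2$ on the part of $D(0,3/4)$ outside them. The degrees $n_j$ of $u$ around those discs which lie in $D(0,3/4)$ satisfy $\sum_j|n_j|\le CF/|\log\epsilon|$.
\end{prop}

Fix a vector potential $\A$. For $x\in\Omega$ let
\[
t(x)=s(x)/2,\qquad D_x=D(x,t(x)),\qquad R_x=\{y:t(x)/2<|y-x|<t(x)\}.
\]
We call $x$ \emph{good} if
\[
\int_{D_x}|\curl\A-B\beta|^2\,dy<\frac{B^2|D_x|}{64},
\]
and \emph{bad} otherwise. Let $\Omega_{\rm g}$ and $\Omega_{\rm b}$ be the sets of good and bad points. Since $s$ is $1$-Lipschitz, $y\in D_x$ implies $|x-y|\le s(y)$ and $t(x)\ge s(y)/3$. Therefore
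\begin{equation}\label{eq:overlap}
\int_\Omega\frac1{|D_x|}\int_{D_x}h(y)\,dy\,dx\le9\int_\Omega h\,dy\qquad\text{for all }h\ge0 .
\end{equation}
In particular, the field energy satisfies
\begin{equation}\label{eq:bad}
\mathcal F:=\sigma\int_\Omega|\curl\A-B\beta|^2\,dx\ge c\,\sigma B^2|\Omega_{\rm b}| .
\end{equation}
When $\sigma=\infty$, all points are good and both sides are read as $0$.

\begin{lemma}\label{lem:local}
Let $x$ be good and $t=t(x)$.
\begin{itemize}
\item[(i)] If $Bt^2\le1/4$, then for all $f\in W^{1,2}(D_x)$,
\[
\int_{R_x}|p_{\A}f|^2\,dy\ge\frac{B^2t^2}{32}\int_{R_x}|f|^2\,dy .
\]
\item[(ii)] If $c_*$ is small enough and $\kappa^2\ge\varepsilon_0B/2$, then for all $\psi\in W^{1,2}(D_x)$,
\[
\int_{D_x}\Big\{|p_{\A}\psi|^2+\frac{\kappa^2}{2}(1-|\psi|^2)^2\Big\}\,dy\ge c\,B^2t^4 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Phi(\varrho)$ be the flux of $\A$ through $D(x,\varrho)$. Since $x$ is good, the Cauchy--Schwarz inequality gives
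\begin{equation}\label{eq:flux}
\tfrac34\pi B\varrho^2\le\Phi(\varrho)\le\tfrac94\pi B\varrho^2\qquad\text{for }t/2\le\varrho\le t .
\end{equation}
In case (i) we have $\Phi(\varrho)<\pi$. Expanding in Fourier series on the circle of radius $\varrho$, as in \cite{LaWe}, we see that the tangential part of $p_{\A}^2$ is bounded below by
\[
\Big(\frac{\Phi(\varrho)}{2\pi\varrho}\Big)^2\ge\Big(\frac{3Bt}{16}\Big)^2\ge\frac{B^2t^2}{32}.
\]
This proves (i).

For (ii), put $\mu=Bt^2$. If $\mu\le1/4$, we use (i) together with
\[
\frac{B^2t^2}{32}|\psi|^2+\frac{\kappa^2}{2}(1-|\psi|^2)^2\ge c\min(B^2t^2,\kappa^2)\ge c\,B^2t^2 .
\]

Suppose that $\mu>1/4$. Then $B\ell^2\ge4\mu>1$, so \eqref{eq:ell} gives $\log(\kappa^2/B)\ge4\mu/c_*$. Rescale $D_x$ to the unit disc and put $\epsilon=1/(\kappa t)$. Since $\epsilon^{-2}\ge\kappa^2/(4B)$, we have for small $c_*$ that $\epsilon<1$ and
\[
\tfrac14<\mu\le c_*|\log\epsilon| .
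\]
By density we may assume that $\psi$ and $\A$ are smooth. We may also assume that the integral in (ii) is at most $\mu^2$. Then $F\le C\mu^2\le C|\log\epsilon|^2$. For small $c_*$, Proposition~\ref{prop:balls} applies and gives $\sum_j|n_j|\le Cc_*\mu$.

The circles with radius in $(1/2,3/4)$, except for a set of radii of measure at most $1/50$, avoid the vortex discs. On such a circle $\psi=|\psi|e^{i\theta}$ with $|\psi|\ge1/2$. By \eqref{eq:flux}, the circulation of $\A+\nabla\theta$ along it is at least
\[
\tfrac{3}{16}\pi\mu-Cc_*\mu\ge\tfrac12\mu ,
\]
if $c_*$ is small. Hence the integral of $|p_{\A}\psi|^2$ over the circle is at least $c\mu^2$. Integration over the radii gives (ii).
\end{proof}

The constants $\varepsilon_0$ and $c_*$ are now fixed.

\begin{prop}[Lower bound]\label{prop:lower}
If $\psi\not\equiv0$ and $\G_B[\psi,\A]\le0$, then there is a profile $\varphi$ such that
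\[
\G_B[\psi,\A]\ge\M[\varphi]+c\,\N[\varphi].
\]
\end{prop}

\begin{proof}
Replacing $\psi$ by $\psi/\max(1,|\psi|)$ does not increase the energy, so we assume that $|\psi|\le1$.

If $\kappa^2\ge\varepsilon_0B/2$, we take $\varphi\equiv1$. By Lemma~\ref{lem:local}(ii), \eqref{eq:overlap} and \eqref{eq:bad},
\[
\G_B[\psi,\A]-\M[1]\ge cB^2\int_{\Omega_{\rm g}}s^2\,dx+c\,\sigma B^2|\Omega_{\rm b}|\ge c\,\N[1].
\]

Suppose now that $\kappa^2<\varepsilon_0B/2$. Then $B\ell^2=1$, and Lemma~\ref{lem:local}(i) applies at every good point. With a small universal constant $c_1\le\varepsilon_0/2$, define
\[
U(y)=c_1\int_{\Omega_{\rm g}}\frac{B^2t(x)^2}{|D_x|}\,1_{R_x}(y)\,dx .
\]
Then $0\le U\le c_1B^2s^2\le\varepsilon_0B/2$. By \eqref{eq:harnack}, Lemma~\ref{lem:local}(i) and \eqref{eq:overlap}, we can fix $c_1$ so that, for every profile $\varphi$ and every $f\in W^{1,2}_{\rm loc}(\Omega)$,
\begin{equation}\label{eq:U}
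2\int_\Omega U\varphi^2|f|^2\,dx\le\int_\Omega\varphi^2|p_{\A}f|^2\,dx,\qquad\int_\Omega U\varphi^2\,dx\ge cB^2\int_{\Omega_{\rm g}}s^2\varphi^2\,dx .
\end{equation}

For $0\le\vartheta\le1$, let $m(\vartheta)$ be the minimum of $\M[\varphi]+\vartheta\int U\varphi^2$ over real $\varphi\in W^{1,2}(\Omega)$. Minimizers satisfy $|\varphi|\le1$, so $m$ is continuous. Also $m(0)<0$. If $m(\vartheta)<0$, there is a minimizer with $0<\varphi\le1$. It is a weak solution of the Neumann problem for
\[
-\Delta\varphi=V\varphi,\qquad V=\kappa^2(1-\varphi^2)-\vartheta U .
\]
Thus $\varphi$ is a profile and $m(\vartheta)=-\frac{\kappa^2}2\int\varphi^4$.

We now use the factorization of Lassoued and Mironescu \cite{LaMi}. For $\eta>0$ and $f_\eta=\psi/(\varphi+\eta)$ we have
\[
|p_{\A}\psi|^2=(\varphi+\eta)^2|p_{\A}f_\eta|^2+\nabla\varphi\cdot\nabla\frac{|\psi|^2}{\varphi+\eta}.
\]
Integrate, use the equation for $\varphi$, and let $\eta\to0$. With $f=\psi/\varphi$, Fatou's lemma gives
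\[
\int_\Omega|p_{\A}\psi|^2\,dx\ge\int_\Omega\big\{\varphi^2|p_{\A}f|^2+V|\psi|^2\big\}\,dx .
\]
Together with \eqref{eq:U}, this yields
\begin{equation}\label{eq:decouple}
\begin{split}
\G_B[\psi,\A]&\ge m(\vartheta)+\int_\Omega\Big\{\varphi^2|p_{\A}f|^2-\vartheta U|\psi|^2+\frac{\kappa^2}2(|\psi|^2-\varphi^2)^2\Big\}\,dx+\mathcal F\\
&\ge m(\vartheta)+\int_\Omega U|\psi|^2\,dx+\mathcal F .
\end{split}
\end{equation}

The number $\int U|\psi|^2+\mathcal F$ does not depend on $\vartheta$. It is positive, because if $\mathcal F=0$ then every point is good and $U>0$ in $\Omega$. Since $\G_B[\psi,\A]\le0$, \eqref{eq:decouple} shows that $m(\vartheta)$ is bounded away from $0$ whenever it is negative. By continuity, $m(1)<0$. For $\vartheta=1$, \eqref{eq:decouple} gives
\[
\G_B[\psi,\A]\ge\M[\varphi]+\int_\Omega U\varphi^2\,dx+\mathcal F .
\]
We conclude by \eqref{eq:U} and \eqref{eq:bad}.
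\end{proof}

\begin{prop}[Upper bound]\label{prop:upper}
Let $b=B/k$ with $k\ge3$. For every profile $\varphi$,
\[
E(b)\le\M[\varphi]+C\,\frac{\log k}{k}\,\N[\varphi].
\]
\end{prop}

\begin{proof}
We use the three lengths
\[
L=\sqrt{2\pi/b},\qquad r=\ell/10,\qquad a=\min(r,1/\kappa).
\]

\emph{Step 1: random vortices.}
Cut the plane into horizontal strips of height $L$, and cut each strip into rectangles $Q$ such that $\int_Qb\beta=2\pi$. Their widths lie in $[L/2,L]$. In each rectangle choose a point $q$, uniformly at random and independently of the other choices. Put
\[
h(x)=br+\sum_q\frac{1_{\{|x-q|\le2L+r\}}}{|x-q|+a}.
\]
The points have intensity at most $b/\pi$. By independence, for every $x$,
\[
\mathbb E\,h(x)^2\le Cb\log\Big(2+\frac{L+r}{a}\Big)+Cb^2(L+r)^2 .
\]
By \eqref{eq:ell} we have $B\ell^2\ge1$, $L/\ell\le\sqrt{2\pi k}$ and $\log(\ell/a)\le CB\ell^2$. Hence
\begin{equation}\label{eq:mean}
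\mathbb E\,h(x)^2\le Cb(\log k+B\ell^2)+Cb^2\ell^2\le C\,\frac{\log k}{k}\,B^2\ell^2 .
\end{equation}

For the rectangle $Q$ with point $q$, define a vector field of Bogovskii type by
\[
Y_q(q+\varrho e)=-\frac e\varrho\int_\varrho^\infty(b\beta1_Q)(q+\varrho'e)\,\varrho'\,d\varrho',\qquad|e|=1,\ \varrho>0 .
\]
It is supported in $\overline Q$, and it satisfies $|Y_q(x)|\le C/|x-q|$ and $\Div Y_q=b\beta1_Q-2\pi\delta_q$. Let
\[
\eta=\frac{1_{D(0,r)}}{\pi r^2},\qquad\Gamma(x)=\frac{x}{2\pi}\Big(\frac1{|x|^2}-\frac1{r^2}\Big)1_{D(0,r)}(x),
\]
so that $\Div\Gamma=\delta_0-\eta$ and $\|\Gamma\|_1\le r$. Write $\eta_q$ and $\Gamma_q$ for their translates by $q$. The field $Y=\sum_qY_q*\eta+(b\beta)*\Gamma$ satisfies
\begin{equation}\label{eq:Y}
\Div Y=b\beta-2\pi\sum_q\eta_q,\qquad|Y|\le Ch,\qquad b+\sum_q\eta_q\le\frac{Ch}{\ell}.
\end{equation}

\emph{Step 2: localization.}
We remove the vortices near the boundary and in the region where it is cheaper to expel the field. Let $\chi=\chi_1\chi_2$, where
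\[
\chi_1=\min\big(1,(2d/\ell-1)_+\big),\qquad\chi_2=\min\big(1,(2-\ell\varphi/\sqrt\sigma)_+\big).
\]
By \eqref{eq:harnack} and the definition of $\omega$,
\begin{equation}\label{eq:chi}
|\nabla\chi|\le C/\ell,\qquad\qquad\varphi^2\le4\omega/\ell^2\quad\text{on }\{\chi\ne0\}.
\end{equation}
Let $P$ be the finite set of points $q$ such that $D(q,r)\subset\Omega$ and $\chi=1$ on $D(q,r)$. Put
\[
Z=\chi Y-2\pi\sum_{q\in P}\Gamma_q .
\]
Then, in $\Omega$,
\[
\Div Z=b\beta-2\pi\sum_{q\in P}\delta_q-g,\qquad g=(1-\chi)b\beta-\nabla\chi\cdot Y+2\pi\chi\sum_{q\notin P}\eta_q .
\]
By \eqref{eq:Y} and \eqref{eq:chi}, $|g|\le Ch/\ell$.

\emph{Step 3: correction of the flux.}
Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to $\{d\le2\ell,\ s^2\varphi^2\le\sigma\}$. On that set $\varphi^2d^2\le4\omega$. So Lemma~\ref{lem:hardy} provides $w$ with
\begin{equation}\label{eq:w}
\Div w=g_1,\qquad\int_\Omega\varphi^2|w|^2\,dx\le\frac C{\ell^2}\int_\Omega\omega h^2\,dx .
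\end{equation}

We claim that $\sigma\le C\omega$ almost everywhere on $\{g_2\neq0\}$. This is clear where $s^2\varphi^2>\sigma$. Otherwise $d(x)>2\ell$ and $g(x)\ne0$. Then $\chi$ is not identically $1$ on $D(x,2r)$, although $\chi_1$ is. Hence $\ell\varphi>\sqrt\sigma$ somewhere in that disc, and the claim follows from \eqref{eq:harnack}. The same argument shows that $g_2=0$ if $\sigma=\infty$. In all cases,
\begin{equation}\label{eq:g2}
\sigma\int_\Omega g_2^2\,dx\le\frac C{\ell^2}\int_\Omega\omega h^2\,dx .
\end{equation}

\emph{Step 4: the trial configuration.}
Using the Newtonian potential, choose a bounded $\A\in W^{1,2}(\Omega;\mathbb R^2)$ with $\curl\A=b\beta-g_2$. Let $v$ be the field $Z+w$ rotated by $\pi/2$, so that
\[
\curl v=\curl\A-2\pi\sum_{q\in P}\delta_q .
\]
Since $\Omega$ is simply connected, there is a real $\theta\in W^{1,1}_{\rm loc}(\Omega)$ such that
\[
\nabla\theta=v-\A+\sum_{q\in P}\nabla\arg(x-q).
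\]
Put $\zeta=\min(1,\dist(\cdot,P)/a)$, with $\zeta\equiv1$ if $P$ is empty, and define
\[
\psi=\zeta\varphi\,e^{i\theta}\prod_{q\in P}e^{-i\arg(x-q)} .
\]
Then $|p_{\A}\psi|^2=|\nabla(\zeta\varphi)|^2+\zeta^2\varphi^2|Z+w|^2$. The estimates below show that this is integrable, so $\psi\in W^{1,2}(\Omega)$, and
\begin{equation}\label{eq:trial}
\G_b[\psi,\A]=\M[\zeta\varphi]+\int_\Omega\zeta^2\varphi^2|Z+w|^2\,dx+\sigma\int_\Omega g_2^2\,dx .
\end{equation}

For $q\in P$ we have $\zeta|\Gamma_q|\le C/(|x-q|+a)$. Hence
\begin{equation}\label{eq:Z}
\zeta|Z|\le Ch\,1_{\{\chi\ne0\}} .
\end{equation}
Next, $1-\zeta$ has compact support in $\Omega$, and an integration by parts gives
\begin{equation}\label{eq:core}
\begin{split}
\M[\zeta\varphi]-\M[\varphi]&\le\int_\Omega\big\{\varphi^2|\nabla\zeta|^2+(1-\zeta^2)(\varphi\Delta\varphi+\kappa^2\varphi^2)\big\}\,dx\\
&\le\frac3{a^2}\int_{\{\zeta<1\}}\varphi^2\,dx\le12\int_{\{\chi=1\}}\varphi^2h^2\,dx .
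\end{split}
\end{equation}
In the last step we used that $\chi=1$ and $h\ge1/(2a)$ on $\{\zeta<1\}$. Combining \eqref{eq:chi}--\eqref{eq:core}, we find for every choice of the points that
\[
E(b)\le\M[\varphi]+\frac C{\ell^2}\int_\Omega\omega h^2\,dx .
\]
The weight $\omega$ is not random. Taking expectations and using \eqref{eq:mean} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ and $C$ be the constants of Propositions~\ref{prop:lower} and \ref{prop:upper}. Choose $K\ge3$ such that $C\log k/k<c$ for all $k\ge K$. Let $Kb\le B$, $\psi\not\equiv0$ and $\G_B[\psi,\A]\le0$. For the profile $\varphi$ of Proposition~\ref{prop:lower} we have $\N[\varphi]>0$, and therefore
\[
E(b)<\M[\varphi]+c\,\N[\varphi]\le\G_B[\psi,\A].
\]
This is the last assertion of the theorem. It implies $E(b)\le E(B)$ if $E(B)<0$, and that inequality is trivial if $E(B)=0$.

Finally, take $\sigma=\infty$. By \eqref{eq:frozen}, $\lambda_1(B)<\kappa^2$ implies $\lambda_1(b)<\kappa^2$. Since $\kappa$ is arbitrary, $\lambda_1(b)\le\lambda_1(B)$.
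\end{proof}

\section{Almost constant fields}\label{s3}

The example for Theorem~\ref{thm:counter} is a disc surrounded by many long, thin teeth, which act on the disc as a boundary potential. We therefore begin with the magnetic Steklov problem in the unit disc $\mathbb D$. For a constant field, Helffer and Nicoleau \cite{HeNi} proved that its lowest eigenvalue is increasing. Their analysis shows that the slope vanishes just after each change of angular momentum, and it is this degeneracy that we exploit. We rederive what is needed. The intertwining relation used below is a form of the one behind Saint-James' formula, see \cite{LeSu}.

For $\alpha\in C_0^\infty(0,1)$ and small $\epsilon$, consider in polar coordinates
\[
\F_\epsilon=\Big(\frac r2+\epsilon\alpha(r)\Big)e_\theta,\qquad\beta_\epsilon=\curl\F_\epsilon=1+\epsilon\,\frac{(r\alpha)'}{r},
\]
and let
\[
\mu_\epsilon(B)=\inf\Big\{\int_{\mathbb D}|p_{B\F_\epsilon}\psi|^2\,dx\;:\;\int_{\partial\mathbb D}|\psi|^2=1\Big\}.
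\]

\begin{lemma}\label{lem:steklov}
There exists $\alpha$ such that, for every small $\epsilon>0$, there are $0<B_1<B_2$ with $\mu_\epsilon(B_1)>\mu_\epsilon(B_2)$. The infimum $\mu_\epsilon(B_2)$ is attained by a function of the form $f(r)e^{-i\theta}$.
\end{lemma}

\begin{proof}
Separation of variables gives $\mu_\epsilon(B)=\inf_{m\in\mathbb Z}\Lambda_m(B,\epsilon)$, where
\[
\Lambda_m(B,\epsilon)=\min_{f(1)=1}\int_0^1\Big\{f'^2+\Big(\frac{Br}2+\epsilon B\alpha-\frac mr\Big)^2f^2\Big\}\,r\,dr>0 .
\]
Each $\Lambda_m$ is a smooth function of $(B,\epsilon)$.

\emph{The constant field.} Let $\epsilon=0$ and $m\ge0$. Put $g=Br/2-m/r$ and $\xi_m=B/2-m$. The minimizer $f_m$ is the solution of $f''+f'/r=g^2f$ which is regular at $0$ and equals $1$ at $r=1$, and $\Lambda_m=f_m'(1)$. We have
\begin{gather}
\Lambda_m+\xi_m=\int_0^1\big\{(f_m'+gf_m)^2+Bf_m^2\big\}\,r\,dr>0,\label{eq:pos}\\
2B\,\partial_B\Lambda_m=\xi_m^2-\Lambda_m^2,\label{eq:der}\\
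\Lambda_{m-1}-\Lambda_m=\frac{(\xi_m-\Lambda_m)(\xi_m+\Lambda_m+1)}{\Lambda_m+m+B/2}\qquad(m\ge1).\label{eq:rec}
\end{gather}
The first identity is an integration by parts. The second follows from the Feynman--Hellmann formula $\partial_B\Lambda_m=\int_0^1gf_m^2r^2\,dr$ and from
\[
\big(r^2f_m'^2-r^2g^2f_m^2\big)'=-2Br^2gf_m^2 .
\]
For the third, one checks that $f_m'+(m/r+Br/2)f_m$ is a regular solution of the equation with index $m-1$, and computes its logarithmic derivative at $r=1$.

At $B=2$ we have $\Lambda_1>0=\xi_1$. At $B=4$ the trial function $f=r$ gives $\Lambda_1\le2/3<\xi_1$. So there is $B_*\in(2,4)$ at which $\Lambda_1=\xi_1=:\xi>0$. At $B_*$, \eqref{eq:der} and \eqref{eq:rec} give
\begin{equation}\label{eq:cross}
\Lambda_0=\Lambda_1,\qquad\partial_B\Lambda_1=0,\qquad\partial_B^2\Lambda_1=\frac{\xi}{2B_*},\qquad\partial_B\Lambda_0=\frac{2\xi+1}{2B_*}.
\end{equation}

For $m\ge2$ we have $\xi_m<0$ at $B_*$, so $\Lambda_m>\Lambda_{m-1}$ by \eqref{eq:pos} and \eqref{eq:rec}. For $m<0$, comparison of the potentials gives $\Lambda_m\ge\Lambda_{-1}>\Lambda_0$. The quadratic forms $\int_{\mathbb D}|p_{B\F_\epsilon}\psi|^2$ define equivalent norms on $W^{1,2}(\mathbb D)$, with ratio tending to $1$ as $(B,\epsilon)\to(B_*,0)$. Hence $\mu_\epsilon=\min(\Lambda_0,\Lambda_1)$ near $(B_*,0)$.

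\emph{The perturbation.} By \eqref{eq:cross} and the implicit function theorem, $\Lambda_0=\Lambda_1$ along a smooth curve $B=B(\epsilon)$ with $B(0)=B_*$. Moreover $\mu_\epsilon=\Lambda_1$ just to the right of $B(\epsilon)$. Let $S(\epsilon)=\partial_B\Lambda_1(B(\epsilon),\epsilon)$, so that $S(0)=0$. It suffices to find $\alpha$ with $S'(0)<0$.

At $\epsilon=0$ we have
\[
\partial_\epsilon\Lambda_m=\int_0^1\alpha j_m\,dr,\qquad j_m=B(Br^2-2m)f_m^2,
\]
and $B'(0)=\partial_\epsilon(\Lambda_1-\Lambda_0)/\partial_B\Lambda_0$. Therefore
\[
S'(0)=\int_0^1\alpha\,\Xi\,dr,\qquad\Xi=\partial_Bj_1+\frac{\xi}{2\xi+1}(j_1-j_0)\quad\text{at }B=B_* .
\]
The function $\Xi$ is continuous on $(0,1]$. Since $f_m(1)=1$,
\[
\Xi(1)=2B_*-2-\frac{2B_*\xi}{2\xi+1}>B_*-2>0 .
\]
Any non-zero $\alpha\le0$ supported close enough to $r=1$ will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Take $\alpha$, $\epsilon$, $B_1$, $B_2$ as in Lemma~\ref{lem:steklov}, and use the field $\beta_\epsilon$. Dividing $\beta_\epsilon$ by its minimum, and rescaling $B_1$ and $B_2$ accordingly, gives the normalization of the theorem when $\epsilon$ is small.

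Fix $\gamma$ with $\mu_\epsilon(B_2)<\gamma<\mu_\epsilon(B_1)$. There is then $\lambda>0$ such that
\begin{equation}\label{eq:robin}
\int_{\mathbb D}\big\{|p_{B_1\F_\epsilon}\psi|^2-\lambda|\psi|^2\big\}\,dx\ge\gamma\int_{\partial\mathbb D}|\psi|^2\qquad\text{for all }\psi\in W^{1,2}(\mathbb D).
\end{equation}
Let $u$ solve the Bessel equation $-(ru')'=\lambda ru$ with $u(1)=1$ and $u'(1)=\gamma$, and let $R>1$ be the first zero of $u'$. On $[1,R]$ we have $u>0$ and $u'\ge0$. For $1\le\varrho\le R$ and $f\in W^{1,2}(1,\varrho)$,
\begin{equation}\label{eq:tooth}
\int_1^\varrho\big\{|f'|^2-\lambda|f|^2\big\}\,r\,dr=\int_1^\varrho u^2\Big|\Big(\frac fu\Big)'\Big|^2r\,dr+\varrho\,\frac{u'(\varrho)}{u(\varrho)}|f(\varrho)|^2-\gamma|f(1)|^2 .
\end{equation}

Choose a smooth $2\pi$-periodic function $\varrho_0$ with values in $[1,R]$ and $\varrho_0(0)=1$. We take it equal to $R$ outside a set so small that
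\[
I:=2\pi\big(\mu_\epsilon(B_2)-\gamma\big)+\int_0^{2\pi}\varrho_0\,u(\varrho_0)u'(\varrho_0)\,d\theta<0 .
\]
For $n\in\mathbb N$ let $\Omega=\{r<\varrho_0(n\theta)\}$. This is a smooth star-shaped domain.

Outside $\mathbb D$, drop the angular part of the kinetic energy and apply \eqref{eq:tooth} on each ray. Adding \eqref{eq:robin}, we obtain $\lambda_1(B_1)\ge\lambda$ for every $n$.

In the field $B_2$ we use a trial function $\psi$. On $\mathbb D$ it is the minimizer $f(r)e^{-i\theta}$ of Lemma~\ref{lem:steklov}, with $f(1)=1$. With $\theta_j=2\pi j/n$, we define it on the tooth $\{r\ge1,\ \theta_j<\theta<\theta_{j+1}\}\cap\Omega$ by
\[
\psi=u(r)\,e^{-i\theta-i(\theta-\theta_j)\vartheta(r)},\qquad\vartheta(r)=\Big(\frac{B_2r^2}{2}-1\Big)\min\big(1,n(r-1)\big).
\]
Distinct teeth do not meet in $\Omega$, so $\psi\in W^{1,2}(\Omega)$. For $r>1+1/n$ the angular component of $p_{B_2\F_\epsilon}\psi$ vanishes, and $|p_{B_2\F_\epsilon}\psi|^2=u'^2+O(n^{-2})$. For $1<r<1+1/n$, $|p_{B_2\F_\epsilon}\psi|$ is bounded uniformly in $n$. Using \eqref{eq:tooth} with $f=u$, we get
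\[
\int_\Omega\big\{|p_{B_2\F_\epsilon}\psi|^2-\lambda|\psi|^2\big\}\,dx\le I+O(1/n).
\]
Thus $\lambda_1(B_2)<\lambda\le\lambda_1(B_1)$ for large $n$.
\end{proof}

\section{Application to superconductivity}\label{s4}

Take $\sigma=1$ and $B=\kappa H$. For $\beta\equiv1$, $\G_B[\psi,B\A]$ is then the Ginzburg--Landau functional in the normalization of \cite{FH1,FH2}. A configuration is called normal if $\psi=0$ and $\curl\A=B\beta$. Following \cite{LuPa,FH1}, the global third critical fields are
\begin{align*}
\underline H_{C_3}(\kappa)&=\inf\{H>0:\ E(\kappa H)=0\},\\
\overline H_{C_3}(\kappa)&=\inf\{H>0:\ \text{for all }H'>H,\text{ every minimizer of }\G_{\kappa H'}\text{ is normal}\},
\end{align*}
and the local ones are
\begin{align*}
\underline H^{\rm loc}_{C_3}(\kappa)&=\inf\{H>0:\ \lambda_1(\kappa H)\ge\kappa^2\},\\
\overline H^{\rm loc}_{C_3}(\kappa)&=\inf\{H>0:\ \lambda_1(\kappa H')\ge\kappa^2\text{ for all }H'>H\}.
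\end{align*}
The sample is superconducting below $\underline H_{C_3}$ and normal above $\overline H_{C_3}$. In between, superconductivity may disappear and return. The next theorem limits the size of this interval for materials of either type, including those whose transition is discontinuous and is not described by the linear problem.

\begin{thm}\label{thm:critical}
Let $K$ be the constant of Theorem~\ref{thm:main}.
\begin{itemize}
\item[(i)] For all $\Omega$ and $\beta$, and for every $\kappa>0$,
\[
\underline H_{C_3}(\kappa)\le\overline H_{C_3}(\kappa)\le K\,\underline H_{C_3}(\kappa),\qquad
\underline H^{\rm loc}_{C_3}(\kappa)\le\overline H^{\rm loc}_{C_3}(\kappa)\le K\,\underline H^{\rm loc}_{C_3}(\kappa).
\]
\item[(ii)] For every $\varepsilon>0$ and every sufficiently large $\kappa$, there are a smooth star-shaped domain $\Omega$ and a smooth $\beta$ with $1\le\beta\le1+\varepsilon$, such that
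\[
\underline H_{C_3}(\kappa)<\overline H_{C_3}(\kappa)\qquad\text{and}\qquad\underline H^{\rm loc}_{C_3}(\kappa)<\overline H^{\rm loc}_{C_3}(\kappa).
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) The left inequalities follow from the definitions. Let $H'>K\underline H_{C_3}(\kappa)$. There is $H\le H'/K$ with $E(\kappa H)=0$. By the last assertion of Theorem~\ref{thm:main}, $\G_{\kappa H'}[\psi,\A]>0$ whenever $\psi\not\equiv0$. So every minimizer of $\G_{\kappa H'}$ is normal. The local fields are treated in the same way, using the second inequality of \eqref{eq:main}.

(ii) Take $\Omega$, $\beta$, $B_1$, $B_2$ from Theorem~\ref{thm:counter}, and choose $\kappa_0$ with
\[
\lambda_1(B_2)<\kappa_0^2<\lambda_1(B_1).
\]
Consider \eqref{eq:GL} with the parameters $\kappa_0$ and $\sigma$. Then $E(B_2)<0$ for every $\sigma$.

To estimate $E(B_1)$ we may assume that $|\psi|\le1$. We may also choose the gauge so that $\mathbf a=\A-B_1\F$ is divergence free and tangent to $\partial\Omega$. Then $\|\mathbf a\|_2\le C_\Omega\|\curl\mathbf a\|_2$. With $t=1-\kappa_0^2/\lambda_1(B_1)\in(0,1)$,
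\[
\|p_{\A}\psi\|_2^2\ge(1-t)\|p_{B_1\F}\psi\|_2^2-t^{-1}\|\mathbf a\|_2^2\ge\kappa_0^2\|\psi\|_2^2-t^{-1}C_\Omega^2\|\curl\mathbf a\|_2^2 .
\]
Hence $E(B_1)=0$ for $\sigma\ge C_\Omega^2/t$.

The dilation $x\mapsto\sigma^{-1/2}x$ preserves the energy and turns the parameters $(\kappa_0,\sigma,B)$ into $(\kappa,1,\sigma B)$, where $\kappa=\kappa_0\sqrt\sigma$. It multiplies the eigenvalues by $\sigma$. In the dilated domain, both lower critical fields are therefore at most $\sigma B_1/\kappa$, and both upper ones are at least $\sigma B_2/\kappa$.
\end{proof}

\begin{remark}
For $\beta\equiv1$, a fixed smooth domain and $\kappa\ge\kappa_0(\Omega)$, the four fields coincide by \cite{FH2}. In (ii) the domain depends on $\kappa$, and $\beta$ is not constant.
\end{remark}

\end{document}
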